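\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\Dist}{\mathsf{dist}}
\newcommand{\Dep}{\mathsf{dep}}
\newcommand{\Lca}{\mathsf{lca}}
\newcommand{\Rnd}{\mathsf{rnd}}
\newcommand{\Upd}{\mathsf{upd}}
\newcommand{\Query}{\textsf{query}}

\title{A Short Construction of Approximate Single-Source\\ Distance Sensitivity Oracles in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$(1+\eps)$-approximate vertex fault-tolerant distance sensitivity oracle} (\emph{$(1+\eps)$-VSDO}) reports, up to a factor $1+\eps$, how far a vertex $t$ is from a fixed source once a vertex $x$ has failed. Harada, Kitamura, Izumi, and Masuzawa (ESA 2024) showed that such an oracle can be built deterministically in nearly linear time for weighted directed graphs. We give a short, self-contained proof of their theorem. It rests on an exact identity: all replacement distances can be read off one auxiliary graph, which only gains arcs as the depth of $x$ in the shortest path tree grows. Distances in a growing graph are then approximated by a known bisection on time, which we prove in full. The bounds also improve. For $n$ vertices, $m$ edges, weights in $[1,W]$, and $L=\eps^{-1}\log(nW)$, the construction takes $O(L\log^2 n\cdot(m+n\log^2 n))$ time, the size is $O(nL\log^2 n)$, and a query takes $O(\log L)$ time. An optional last step lowers the size to $O(nL)$, which answers a question of Harada et al.
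\end{abstract}

\section{Introduction}
\subsection{Background and Our Result}

When a vertex of a network fails, the shortest routes through it have to be replaced. The \emph{single-source replacement path problem} (SSRP) asks for the lengths of all the new routes: given a weighted directed graph $G$ and a source $s$, find the distance from $s$ to $t$ in $G-x$ for all vertices $x$ and $t$. One run of Dijkstra's algorithm per failure takes $O(mn+n^2\log n)$ time. For exact distances, an $\Omega(mn)$ lower bound is known in the path comparison model~\cite{HSB07}.

Harada, Kitamura, Izumi, and Masuzawa~\cite{HKIM24} proved that nearly linear time suffices if the distances may be approximate and are returned by a data structure, called a $(1+\eps)$-VSDO. This paper gives a simpler proof of their main theorem, in the following stronger form. Throughout, $L=\eps^{-1}\log(nW)$.

\begin{theorem}\label{thm:main}
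Let $G$ be a directed graph with $n$ vertices, $m$ edges, and edge weights in $[1,W]$, let $s\in V(G)$, and let $\eps\in(0,1]$. A $(1+\eps)$-VSDO for $G$ and $s$ with size $O(nL\log^2 n)$ and query time $O(\log L)$ can be built deterministically in $O(L\log^2 n\cdot(m+n\log^2 n))$ time.
\end{theorem}

Each of the three bounds is smaller than its counterpart in~\cite[Theorem~1]{HKIM24} (see Table~\ref{table:dso}). The first open question of~\cite{HKIM24} is whether the size and query time can be brought down to those of Baswana, Choudhary, Hussain, and Roditty~\cite{BCHR20}. Storing the output of our construction differently achieves this.

\begin{corollary}\label{cor:size}
The size in Theorem~\ref{thm:main} can be reduced to $O(nL)$, with the same bounds on construction time and query time.
\end{corollary}

\begin{table}[t]
\caption{$(1+\eps)$-VSDOs for weighted directed graphs. The construction time in the first row is the estimate given in~\cite{HKIM24}.}
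\label{table:dso}
\centering
\small
\medskip
\begin{tabular}{cccc}
\hline
ref & size & construction & query\\
\hline
BCHR20~\cite{BCHR20} & $O(nL)$ & $O(mn)$ & $O(\log L)$\\
HKIM24~\cite{HKIM24} & $O(nL\log^3 n)$ & $O(L\log^4 n\cdot(m+nL\log^3 n))$ & $O(\log^2 n\cdot\log L)$\\
\textbf{Theorem~\ref{thm:main}} & $O(nL\log^2 n)$ & $O(L\log^2 n\cdot(m+n\log^2 n))$ & $O(\log L)$\\
\textbf{Corollary~\ref{cor:size}} & $O(nL)$ & $O(L\log^2 n\cdot(m+n\log^2 n))$ & $O(\log L)$\\
\hline
\end{tabular}
\end{table}

The proof in~\cite{HKIM24} splits the shortest path tree at a centroid, following~\cite{GV12,CM20}, and distinguishes three positions of the query. It treats departing paths by a version of Bernstein's progressive Dijkstra algorithm, and jumping paths by a call to Bernstein's replacement path algorithm~\cite{Ber10}. It then recurses on two modified graphs. One of them receives extra edges with approximate weights, so both the error and the number of edges grow along the recursion.

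We replace all of this by one exact identity (Lemma~\ref{lma:identity}), which turns the whole SSRP instance into a single instance of shortest paths under arc insertions. We do not recurse on the tree, classify replacement paths, or call a replacement path algorithm. Approximation enters once, in a lemma that does not mention failures. The only outside tools used for Theorem~\ref{thm:main} are Dijkstra's algorithm and ancestor queries in a static tree.

\subsection{Related Work}

To our knowledge the reduction in Lemma~\ref{lma:identity} is new, and the proof in~\cite{HKIM24} is the only earlier proof of a nearly linear construction time. The other ingredients are known, and their sources are as follows.

Reweighting a graph so that tree edges cost nothing is classical; see for example Suurballe and Tarjan~\cite{ST84}. Baswana et al.~\cite{BCHR20} use it for the present problem. For each length threshold, they label a vertex with the highest starting point of a short detour to it, and they answer a query by minimizing along the tree path below the failure. Our query has the same shape, and the storage scheme of Corollary~\ref{cor:size} follows theirs. What we add is a way to compute such labels quickly. The relay arcs of our auxiliary graph resemble the semidominator recurrence of Lengauer and Tarjan~\cite{LT79}. We sparsify them with the usual doubling table for range minima~\cite{BF00}.

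Approximate shortest paths under a known sequence of insertions were solved in nearly linear time by McCauley, Moseley, Niaparast, Niaparast, and Singh~\cite{MMNNS25} and, independently, by G\'orkiewicz and Karczmarz~\cite{GK25}. Lemma~\ref{lma:incremental} is a form of their result, and our proof follows the recursion of~\cite{MMNNS25}. We include the proof so that no part of the difficulty is left to a citation.

Recent work on neighboring problems includes simple algorithms for exact replacement paths with several sources~\cite{HI26} or several failures~\cite{HT26}, and an approximate single-source oracle for two edge failures in undirected graphs~\cite{DG26}.

\section{Preliminary}\label{sec:preliminary}

We write $w(e)$ for the weight of an edge $e$ of $G$, and $\Dist_F(u,v)$ for the distance from $u$ to $v$ in a graph $F$, which is $\infty$ if there is no path. Logarithms are binary. As in~\cite{HKIM24}, size is counted in words, and a distance fits in $O(1)$ words. Our proofs do not need integer weights. If the weights are integers, then so is every finite distance estimate that we compute.

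\begin{definition}[$(1+\eps)$-VSDO]
A $(1+\eps)$-VSDO for $G$ and $s$ takes a failed vertex $x\neq s$ and a destination $t$, and outputs a value $\Query(x,t)$ between $\Dist_{G-x}(s,t)$ and $(1+\eps)\cdot\Dist_{G-x}(s,t)$. For $t=x$ this distance is understood to be $\infty$.
\end{definition}

A vertex unreachable from $s$ stays unreachable, and its failure changes no distance from $s$. So we assume that all vertices are reachable, and also that $n\geq4$. Fix a shortest path tree $T$ rooted at $s$. Let $d(v)=\Dist_G(s,v)$, and let $\Dep(v)$ be the number of edges on the tree path from $s$ to $v$. Every vertex counts as an ancestor and a descendant of itself. For an ancestor $z$ of $u$, the \emph{segment} $T(z,u]$ is the set of vertices other than $z$ on the tree path from $z$ to $u$. After deterministic $O(n)$-time preprocessing, one can find in $O(1)$ time the lowest common ancestor $\Lca(u,v)$ of two vertices~\cite{BF00}, and the ancestor of a vertex at a given depth~\cite{BF04}. Dijkstra's algorithm takes $O(M+N\log N)$ time on $N$ nodes and $M$ arcs of nonnegative weight~\cite{FT87}.

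The \emph{cost} of an edge $e=(u,v)$ is
\[
c(e)=d(u)+w(e)-d(v).
\]
Costs lie in $[0,nW]$, and tree edges cost $0$. The cost of an $s$-$t$ walk telescopes to its length minus $d(t)$. Hence $\Dist_{G-x}(s,t)-d(t)$ is the least cost of an $s$-$t$ walk that avoids $x$.

\begin{definition}[Timed graph]
A \emph{timed graph} $F$ is a directed multigraph with a source $\sigma$, in which each arc has a nonnegative weight and a positive integer \emph{release time}. For $0\leq k<n$, the graph $F_k$ consists of all nodes of $F$ and the arcs with release time at most $k$.
\end{definition}

We say ``node'' and ``arc'' for timed graphs, and keep ``vertex'' and ``edge'' for $G$.

\section{Technical Outline}\label{sec:outline}

The construction has three steps. We express the replacement distances through a timed graph $H$, turn $H$ into an equivalent sparse timed graph $H^*$, and approximate the distances in $H^*$ at all times. The first two steps are exact. Each step has one lemma, and these are proved in Appendices~\ref{app:identity}--\ref{app:incremental}.

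\subsection{Construction of $H$}

Suppose that $x$ fails. Every vertex outside the subtree of $x$ is still reached at no cost. A replacement path enters the subtree by some edge. It then repeats one kind of move: descend for free from a vertex $y$ to a vertex $u$, and pay for an edge $(u,v)$.

Such a move is useless if $y$ is an ancestor of $v$, since one could descend to $v$ for free. So we allow only the moves in which $y$ is not an ancestor of $v$. The point is that \emph{no allowed move leads from $x$, or from an ancestor of $x$, into the subtree of $x$}. Therefore $x$ need not be deleted. It remains to say which edges $(u,v)$ enter the subtree from outside. For $v$ in the subtree, the condition is $\Dep(\Lca(u,v))<\Dep(x)$. It depends only on the depth of $x$, and it is monotone in that depth.

Accordingly, $H$ has the nodes $V(G)\cup\{\sigma\}$, where $\sigma$ is new. For an edge $e=(u,v)$ of $G$, let
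\[
S(e)=T(\Lca(u,v),u]
\]
be the set of ancestors of $u$ that are not ancestors of $v$. This set may be empty. Each edge $e=(u,v)$ contributes the following arcs, all of weight $c(e)$:
\begin{enumerate}
\item a \emph{source arc} $(\sigma,v)$, released at time $\Dep(\Lca(u,v))+1$;
\item a \emph{relay arc} $(y,v)$ for each $y\in S(e)$, released at time $1$.
\end{enumerate}

\begin{lemma}\label{lma:identity}
Let $x\neq s$ be a proper ancestor of $t$, and let $k=\Dep(x)$. Then
\[
\Dist_{G-x}(s,t)=d(t)+\min_{y\in T(x,t]}\Dist_{H_k}(\sigma,y).
\]
\end{lemma}

\subsection{Construction of $H^*$}

The graph $H$ can have about $mn$ relay arcs, and the minimum in Lemma~\ref{lma:identity} can have about $n$ terms. Both range over segments, so one doubling table deals with both.

For $i\geq0$ with $2^i\leq\Dep(v)+1$, the \emph{block} $B(v,i)$ is the set of the $2^i$ lowest ancestors of $v$. We identify $B(v,0)=\{v\}$ with $v$. The upper and lower halves of any larger block are again blocks. A segment with $p\geq1$ vertices is the union of two blocks, possibly equal: its highest and its lowest $2^{\lfloor\log p\rfloor}$ vertices. We call these its \emph{covering blocks}. They are found in $O(1)$ time from an ancestor query and a table of logarithms.

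We obtain $H^*$ from $H$ as follows. All new arcs are released at time $1$.
\begin{enumerate}
\item Add each block of size at least $2$ as a node, with a \emph{halving arc} of weight $0$ into it from each of its two halves.
\item For each edge $e=(u,v)$ with $S(e)\neq\emptyset$, replace the relay arcs of $e$ by two \emph{cover arcs} of weight $c(e)$, one from each covering block of $S(e)$ to $v$.
\end{enumerate}
Thus $H^*$ has $O(n\log n)$ nodes and $O(m+n\log n)$ arcs, and it is built in $O(m+n\log n)$ time.

\begin{lemma}\label{lma:blocks}
For every block $B$ and $1\leq k<n$, we have $\Dist_{H^*_k}(\sigma,B)=\min_{y\in B}\Dist_{H_k}(\sigma,y)$.
\end{lemma}

\subsection{Sub-oracle for Timed Graphs}

Distances in a timed graph never increase, so a rounded distance changes only a few times. This suggests bisecting the time axis. A node with the same estimate at both ends of an interval keeps that estimate throughout the interval. Dijkstra's algorithm at the midpoint then has to visit only the other nodes. We add $1$ to all distances, so that small distances need no special treatment in the rounding.

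\begin{lemma}[cf.~\cite{MMNNS25,GK25}]\label{lma:incremental}
Let $\eps\in(0,1]$ and $\Delta\geq2$. Let $F$ be a timed graph with $N$ nodes and $M$ arcs, in which every finite value $\Dist_{F_k}(\sigma,v)$ is at most $\Delta$. Put $f_k(v)=1+\Dist_{F_k}(\sigma,v)$. In
\[
O\bigl(n+\eps^{-1}\log^2 n\cdot\log\Delta\cdot(M+N\log N)\bigr)
\]
time, one can deterministically compute estimates $a_k(v)$, non-increasing in $k$, such that
\[
f_k(v)\leq a_k(v)\leq(1+\eps)f_k(v)\qquad\text{for all nodes $v$ and all $0\leq k<n$.}
\]
The estimates of $v$ are given by a time-ordered list $\Upd(v)$ of the initial value and its changes. Each list has $O(\eps^{-1}\log n\cdot\log\Delta)$ entries.
\end{lemma}

\section{Whole Construction and Query Processing}\label{sec:whole}

We compute $T$, build $H^*$, and apply Lemma~\ref{lma:incremental} to $F=H^*$. The oracle stores $d$, $\Dep$, the ancestor structures, the table of logarithms, and the list $\Upd(B)$ of every block $B$. Queries are answered by Algorithm~\ref{alg:query}.

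\begin{algorithm}[ht]
\caption{$\Query(x,t)$}\label{alg:query}
\begin{algorithmic}[1]
\If{$x=t$} \Return $\infty$ \EndIf
\If{$x$ is not an ancestor of $t$} \Return $d(t)$ \EndIf
\State $k\gets\Dep(x)$
\State $B_1,B_2\gets$ the covering blocks of $T(x,t]$
\State \Return $d(t)-1+\min\{a_k(B_1),a_k(B_2)\}$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Construction time and size.} A simple path of $H$ has at most $n$ arcs, each of weight at most $nW$. By Lemma~\ref{lma:blocks} we may therefore take $\Delta=n^2W$. With $N=O(n\log n)$ and $M=O(m+n\log n)$, Lemma~\ref{lma:incremental} takes $O(L\log^2 n\cdot(m+n\log^2 n))$ time, which dominates the other steps. There are $O(n\log n)$ lists of length $O(L\log n)$, so the size is $O(nL\log^2 n)$.

\emph{Query time.} Apart from $O(1)$ operations, a query makes two binary searches in these lists. They take $O(\log(L\log n))=O(\log L)$ time, since $\log n\leq L$.

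\emph{Correctness.} The first two lines of Algorithm~\ref{alg:query} return exact answers. In the remaining case, let $\mu=\Dist_{G-x}(s,t)-d(t)$. Lemmas~\ref{lma:identity} and~\ref{lma:blocks} give $\min\{f_k(B_1),f_k(B_2)\}=1+\mu$. By Lemma~\ref{lma:incremental},
\[
d(t)+\mu\;\leq\;\Query(x,t)\;\leq\;d(t)+\mu+\eps(1+\mu)\;\leq\;(1+\eps)(d(t)+\mu).
\]
The last step uses $d(t)\geq1$, which holds because $t\neq s$. These inequalities also cover $\mu=\infty$.
\end{proof}

\section{Concluding Remarks}

SSRP reduces exactly to single-source shortest paths under insertions of source arcs, in a graph with $O(m+n\log n)$ arcs. The nearly linear time construction of a $(1+\eps)$-VSDO follows from this and one bisection on time. We leave two questions open.
\begin{itemize}
\item Can the oracle be built in $O(L(m+n\log n))$ time, the cost of one run of Dijkstra's algorithm per distance threshold?
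\item Does Lemma~\ref{lma:identity} have a useful analogue for two failures?
\end{itemize}

\appendix

\section{Proof of Lemma~\ref{lma:identity}}\label{app:identity}

\begin{proof}
Let $D$ be the set of proper descendants of $x$. For an edge $e=(u,v)$ of $G$ with $v\in D$, exactly one of the following holds.
\begin{itemize}
\item[(A)] $u$ is not a descendant of $x$. Then $\Lca(u,v)$ is a proper ancestor of $x$, so the source arc of $e$ is in $H_k$.
\item[(B)] $u$ is a descendant of $x$, possibly $x$ itself. Then so is $\Lca(u,v)$. Hence the source arc of $e$ is not in $H_k$, and $S(e)\subseteq D$.
\end{itemize}
Define $\phi(v)=\min_{y\in T(x,v]}\Dist_{H_k}(\sigma,y)$ for $v\in D$, and $\phi(v)=0$ for the other vertices of $G-x$. We must show that the least cost of an $s$-$t$ walk in $G-x$ equals $\phi(t)$.

\medskip\noindent
\emph{The least cost is at most $\phi(t)$.} We claim that for every path $Q$ in $H_k$ from $\sigma$ to some $v\in D$, there is an $s$-$v$ walk in $G-x$ whose cost is at most the weight of $Q$. We use induction on the number of arcs of $Q$. Let the last arc come from the edge $e=(u,v)$.

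In case (A), the tree path to $u$ followed by $e$ avoids $x$. It costs $c(e)$, which is at most the weight of $Q$. In case (B), the last arc is a relay arc $(y,v)$ with $y\in S(e)\subseteq D$. Take the walk to $y$ given by induction, descend in $T$ from $y$ to $u$, and traverse $e$. The added part stays in $D$ and costs $c(e)$. This proves the claim.

If $\phi(t)$ is finite, apply the claim to a shortest path to a vertex of $T(x,t]$ that attains $\phi(t)$. Then descend from that vertex to $t$, inside $D$ and at no cost.

\medskip\noindent
\emph{The least cost is at least $\phi(t)$.} Since $\phi(s)=0$, it suffices to show
\[
\phi(v)\leq\phi(u)+c(e)\qquad\text{for every edge $e=(u,v)$ of $G-x$,}
\]
and to chain these inequalities along the walk. If $v\notin D$, then $\phi(v)=0$. If $v\in D$ and $u\notin D$, then (A) holds because $u\neq x$, and the source arc gives $\phi(v)\leq c(e)$.

Finally let $u,v\in D$, and let $y\in T(x,u]$ attain $\phi(u)$. If $y$ is an ancestor of $v$, then $y\in T(x,v]$, so $\phi(v)\leq\phi(u)$. Otherwise $y\in S(e)$, and the relay arc $(y,v)$ gives $\phi(v)\leq\Dist_{H_k}(\sigma,v)\leq\phi(u)+c(e)$.
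\end{proof}

\section{Proof of Lemma~\ref{lma:blocks}}\label{app:blocks}

\begin{proof}
By induction on the size of a block, a vertex $y$ reaches that block by zero or more halving arcs if and only if $y$ belongs to it. So for an edge $e=(u,v)$, one can go from $y$ to $v$ by halving arcs followed by a cover arc of $e$ if and only if $y\in S(e)$. This is exactly when $e$ has the relay arc $(y,v)$ in $H$, and both routes have weight $c(e)$.

Cut a $\sigma$-$B$ walk of $H^*_k$ at each visit to $V(G)$. It falls into a source arc, some routes of the above form, and zero or more halving arcs from a vertex $y\in B$ to $B$. Replacing each route by its relay arc gives a $\sigma$-$y$ walk in $H_k$ of the same weight. Conversely, a walk in $H_k$ from $\sigma$ to any $y\in B$ expands to a $\sigma$-$B$ walk in $H^*_k$ of the same weight.
\end{proof}

\section{Proof of Lemma~\ref{lma:incremental}}\label{app:incremental}

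\subsection{Construction}

Let $h=\lceil\log n\rceil$, and let $q$ be the power of two with $2h/\eps\leq q<4h/\eps$. The \emph{$q$-grid} consists of $\infty$ and the numbers $2^i(1+j/q)$ for integers $i\geq0$ and $0\leq j<q$. For $y\geq1$, let $\Rnd(y)$ be the least grid value that is at least $y$. Then $y\leq\Rnd(y)\leq(1+1/q)y$, and integers are rounded to integers.

Since $F_0$ has no arcs, $f_0$ is $1$ at $\sigma$ and $\infty$ elsewhere. As a sentinel, define $f_n$ to be $1$ everywhere. Then $f_0\geq f_1\geq\dots\geq f_n$ pointwise. Set $a_0=f_0$ and $a_n=f_n$, and process the interval $[0,n]$ recursively.

An interval $[\ell,r]$ comes with vectors $a_\ell\geq a_r$. Call a node $v$ \emph{active} if $a_\ell(v)>a_r(v)$. If $r=\ell+1$, the recursion stops. Otherwise let $k=\lfloor(\ell+r)/2\rfloor$ and do the following.
\begin{enumerate}
\item Form a graph on the active nodes and a new root, using the arcs $(u,v)$ of $F_k$ whose head $v$ is active. If $u$ is active, keep the arc. If not, move its tail to the root and add $a_\ell(u)$ to its weight. Compute the distances $g(v)$ from the root by Dijkstra's algorithm.
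\item For active $v$, let $a_k(v)$ be the median of $a_r(v)$, $\Rnd(g(v))$, and $a_\ell(v)$. For inactive $v$, let $a_k(v)=a_\ell(v)$.
\item Process $[\ell,k]$, and then $[k,r]$.
\end{enumerate}
Step 2 ensures $a_\ell\geq a_k\geq a_r$. Hence $a_0\geq a_1\geq\dots\geq a_n$, and all estimates are grid values. In particular, $\sigma$ has estimate $1$ at all times and is never active.

\subsection{Correctness}

Call time $k$ \emph{$\rho$-accurate}, for $\rho\geq1$, if $f_k\leq a_k\leq\rho f_k$ pointwise. We claim that if the ends $\ell$ and $r$ of an interval are $\rho$-accurate, then its midpoint $k$ is $(1+1/q)\rho$-accurate. By monotonicity, every node $v$ satisfies
\begin{equation}\label{eq:sandwich}
a_\ell(v)\geq f_\ell(v)\geq f_k(v)\qquad\text{and}\qquad a_r(v)\leq\rho f_r(v)\leq\rho f_k(v).
\end{equation}
For an inactive node $u$, this gives $f_k(u)\leq a_\ell(u)=a_k(u)\leq\rho f_k(u)$.

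Now let $v$ be active. A finite $g(v)$ equals $a_\ell(u)$ plus the weight of a $u$-$v$ path of $F_k$, for some inactive $u$. Since $a_\ell(u)\geq f_k(u)$, we get $g(v)\geq f_k(v)$. Conversely, if $f_k(v)$ is finite, take a shortest $\sigma$-$v$ path of $F_k$. Let $u$ be its last inactive node, which exists because $\sigma$ is inactive. The part of the path after $u$ shows that
\[
g(v)\leq a_\ell(u)+\bigl(f_k(v)-f_k(u)\bigr)\leq f_k(v)+(\rho-1)f_k(u)\leq\rho f_k(v).
\]
Combining these bounds on $g(v)$ with~\eqref{eq:sandwich} proves the claim:
\[
f_k(v)\leq\min\{a_\ell(v),\Rnd(g(v))\}\leq a_k(v)\leq\max\{a_r(v),\Rnd(g(v))\}\leq(1+1/q)\rho f_k(v).
\]

Times $0$ and $n$ are $1$-accurate, and after at most $h$ bisections every interval has length $1$. So all times are $\rho$-accurate for $\rho=(1+1/q)^h\leq e^{\eps/2}\leq1+\eps$.

\subsection{Size and Running Time}

By the accuracy bound, every finite estimate is a grid value in $[1,2(\Delta+1)]$. The monotone sequence $a_0(v),\dots,a_n(v)$ therefore changes at most $\lambda=O(q\log\Delta)$ times. This is the claimed bound on the length of $\Upd(v)$.

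The vectors $a_k$ are not written out in full. We keep one global array $A$, which equals $a_\ell$ when the processing of $[\ell,r]$ begins and $a_r$ when it ends. Initially $A=a_0$, and $\Upd(v)$ holds the single entry $(0,a_0(v))$. Each interval receives the list of its active nodes with their values $a_r$. An interval of length $1$ writes these values into $A$, and appends $(r,a_r(v))$ to $\Upd(v)$ for each active $v$. A longer interval reads $a_\ell$ from $A$, computes $a_k$ on its active nodes only, and filters its list to obtain the lists of its two halves.

Hence an interval takes $O(1)$ time, plus $O(\mathrm{indeg}_F(v)+\log N)$ time for each active node $v$. The intervals at one level of the recursion have disjoint interiors, and $v$ is active only in those that contain a change of its estimate. So $v$ is active in at most $\lambda$ intervals per level. There are $O(n)$ intervals on at most $h+1$ levels, and the total time is
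\[
O\bigl(n+h\lambda(M+N\log N)\bigr)=O\bigl(n+\eps^{-1}\log^2 n\cdot\log\Delta\cdot(M+N\log N)\bigr).
\]
This completes the proof of Lemma~\ref{lma:incremental}. \qed

\section{Proof of Corollary~\ref{cor:size}}

This appendix is not needed for Theorem~\ref{thm:main}. We use a result of Demaine, Landau, and Weimann~\cite{DLW14}: an edge-labeled tree on $n$ vertices can be preprocessed deterministically in $O(n\log n)$ time into a structure of size $O(n)$ that returns the least label on the path between any two vertices in $O(1)$ time.

\begin{proof}
Run the construction of Section~\ref{sec:whole} with $\eps/3$ in place of $\eps$. Let $q'$ be the power of two with $3/\eps\leq q'<6/\eps$. Take as \emph{thresholds} the $O(L)$ values of the $q'$-grid up to the first one that is at least $2(n^2W+1)$. Every finite estimate is at most the largest threshold.

For each threshold $\alpha$, make a copy of $T$. In it, label the edge entering $v$ with the first time $k<n$ at which $a_k(v)\leq\alpha$, or with $n$ if there is no such time. Preprocess each copy as above, and discard the lists $\Upd$. This takes $O(nL\log n)$ time and leaves a structure of size $O(nL)$.

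Consider a query that reaches line 3 of Algorithm~\ref{alg:query}. Let $k=\Dep(x)$ and $a=\min_{y\in T(x,t]}a_k(y)$. The estimates are non-increasing in time, so $a\leq\alpha$ if and only if the least label between $x$ and $t$ in the copy for $\alpha$ is at most $k$. A binary search thus finds the least threshold $\alpha\geq a$ in $O(\log L)$ time. If there is none, then $a=\infty$ and we put $\alpha=\infty$. We return $d(t)-1+\alpha$.

With $\mu=\Dist_{G-x}(s,t)-d(t)$, Lemmas~\ref{lma:identity}--\ref{lma:incremental} give
\[
1+\mu\leq a\leq\alpha\leq(1+\eps/3)^2(1+\mu)\leq(1+\eps)(1+\mu).
\]
Correctness now follows as in Section~\ref{sec:whole}.
\end{proof}

\end{document}
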